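\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gy}{\mathrm{Gy}}
\newcommand{\Hp}{\mathrm{Hp}}
\newcommand{\eps}{\varepsilon}

\title{On Local Operations that Create Symmetries\\ and on the Uniqueness of Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all lopsp-operations that can create new symmetries of a polyhedron, together with the polyhedra on which they do so. This solves a problem of Brinkmann and Van den Camp. A new rotation can only appear if the operation starts with \emph{ambo} and the polyhedron is self-dual, or if it starts with \emph{gyro} and the polyhedron is a pyramid. We also determine the operations that can create symmetries in higher genus, where a sporadic operation with inflation factor $9$ occurs. The proofs rest on a description of the ways in which one map can result from two operations. This description also shows that every polyhedron arises by an operation from an irreducible seed, and that seed and operation are unique up to duality.
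\end{abstract}

\section{Introduction}

Kepler's names for the Archimedean solids record how they are made from simpler solids. Conway's notation \cite{CBG} carries this further and describes a polyhedron by a seed and a word in operations such as \emph{dual}, \emph{ambo}, \emph{truncation} and \emph{gyro}. Brinkmann, Goetschalckx and Schein \cite{BGS} replaced the list of examples by two general classes, the \emph{local symmetry-preserving operations} (lsp-operations) and the \emph{local orientation-preserving symmetry preserving operations} (lopsp-operations). Brinkmann and Van den Camp \cite{BV} showed that the second class contains the first, that the operations are well defined, and that those coming from 3-connected tilings preserve polyhedrality in every genus.

The result of an operation can be more symmetric than its seed. Ambo turns self-dualities into symmetries, and gyro turns the tetrahedron into the dodecahedron. The article \cite{BV} closes with the problem of classifying the lopsp-operations that can introduce new symmetries. Orbani\'c, Pellicer and Weiss \cite{OPW} found that truncation does so in higher genus. Brinkmann, Buccoliero and Van den Camp \cite{BBV} determined the possible genera for the lsp-operations with inflation factor at most $6$ and for the achiral hexagonal Goldberg-Coxeter operations. Related questions for voltage operations are studied in \cite{HMM}. In this article we solve the problem for all lopsp-operations.

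We write $RE$ for the operation that applies first $E$ and then $R$, $D$ for the dual, and $\bar O$ for the mirror image of $O$. We say that $O$ \emph{starts with} $E$ if $O=RE$ or $O=RED$ for a lopsp-operation $R$. The Goldberg-Coxeter operations $L_\alpha$ are indexed by the nonzero Eisenstein and Gaussian integers $\alpha$, and are \emph{nontrivial} if $\alpha$ is not a unit. They include ambo and \emph{zip} (the truncation of the dual). These operations and the operation \emph{hepta} are defined in Section~\ref{sec:belyi}. A map is \emph{proper} if all its degrees and face sizes are at least $3$. A symmetry of $O(G)$ is \emph{new} if it does not come from a symmetry of $G$. Exponents $\eps,\eta$ are $0$ or $1$.

\begin{theorem}\label{thm:plane}
Let $G$ be a polyhedron and $O$ a lopsp-operation. Then $O(G)$ has a new orientation-preserving symmetry if and only if
\begin{enumerate}[(a)]
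\item $O$ starts with ambo and $G$ has an orientation-preserving self-duality, or
\item $O$ starts with gyro and $G$ is a pyramid.
\end{enumerate}
It has a new symmetry of any kind if and only if (a), (b) or one of the following holds:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $\bar O=OD$ and $G$ has an orientation-reversing self-duality.
\item $O=RL_\alpha D^\eps$ and $G=D^\eps L_{\bar\alpha}(H)$, where $H$ is a proper plane map and $\alpha$ is a non-unit coprime to $\bar\alpha$. Moreover, either $\bar R=R$ and $H$ has an orientation-reversing symmetry, or $\alpha$ is Gaussian, $\bar R=RD$ and $H$ has an orientation-reversing self-duality.
\end{enumerate}
The rotation group grows by a factor of at most $2$, except that the factor can be $5$ for the tetrahedron.
\end{theorem}

Every operation in this list does create a symmetry: take the tetrahedron as $G$ in (a)--(c) and as $H$ in (d). A familiar instance of (b) is the snub square antiprism, which is the snub of the square pyramid.

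\begin{theorem}\label{thm:genus}
A lopsp-operation can create a new orientation-preserving symmetry
\begin{enumerate}[(i)]
\item of a polyhedral map of genus $1$ if and only if it starts with a nontrivial Goldberg-Coxeter operation;
\item of a polyhedral map of some genus at least $2$ if and only if it starts with ambo, zip or hepta.
\end{enumerate}
It can create a new symmetry of any kind in some genus if and only if it starts with gyro, hepta or a nontrivial Goldberg-Coxeter operation, or satisfies $\bar O=OD$.
\end{theorem}

Both results follow from a study of all isomorphisms $O(G)\cong O'(G')$, which also gives a unique factorisation theorem. Call a proper map \emph{irreducible} if it does not result from a smaller proper map by a lopsp-operation.

\begin{theorem}\label{thm:seed}
Every polyhedron is of the form $O(H)$ with $H$ irreducible. If $O(H)\cong O'(H')$ for irreducible plane maps $H$ and $H'$, then either $O'=O$ and $H'\cong H$, or $O'=OD$ and $H'\cong D(H)$.
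\end{theorem}

We describe operations by rational functions, following Wood's Belyi-extending maps \cite{Wood}. An isomorphism then becomes an equation $O\circ f=O'\circ f'$. Such equations go back to Ritt \cite{Ritt}, and the use of orbifolds to study them is prominent in the work of Pakovich \cite{Pak}. For maps with constant degree and face size, it is known that inclusions between triangle groups \cite{Sin} produce several maps on one Riemann surface \cite{Gir,SS}. Our main step shows that these inclusions govern all proper maps, however irregular. It uses the connectivity of edge-transitive graphs.

\section{Basic definitions}

A \emph{map} is a connected graph, possibly with loops and multiple edges, that is cellularly embedded in a closed oriented surface. It is \emph{polyhedral} if it is simple, 3-connected and has face-width at least $3$. Polyhedral maps are proper, and the plane ones are the \emph{polyhedra}. The barycentric subdivision $B_G$ has a vertex of type $0$, $1$ or $2$ for each vertex, edge or face of $G$. The sign $\cong$ denotes orientation-preserving isomorphism, and \emph{rotations} are orientation-preserving symmetries.

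\begin{definition}[\cite{BV}]
A \emph{lopsp-operation} is a plane triangulation, properly coloured with the types $0,1,2$, with three marked vertices $v_0,v_1,v_2$. The vertices $v_0$ and $v_2$ are not of type $1$. A vertex of type $1$ has degree $2$ if it is $v_1$, and degree $4$ otherwise.
\end{definition}

To apply $O$ to $G$, one cuts $O$ open along a path from $v_1$ through $v_0$ to $v_2$. A copy of the resulting patch is glued into every \emph{double chamber} of $G$, that is, into every pair of triangles of $B_G$ sharing an edge between types $1$ and $2$. This gives $B_{O(G)}$. From now on \emph{operation} means lopsp-operation. We will use the following two results.

\begin{theorem}[\cite{BV}]\label{thm:BV}
If $O(G)$ is polyhedral for one polyhedral map $G$, then it is polyhedral for all of them.
\end{theorem}

\begin{theorem}[Watkins \cite{Wat}, Mader \cite{Mad}]\label{thm:WM}
The vertex connectivity of a finite connected simple edge-transitive graph equals its minimum degree.
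\end{theorem}

\section{Belyi functions and an analytic description of operations}\label{sec:belyi}

We recall the standard dictionary \cite{JW}, writing composition as juxtaposition. A map $G$ determines a compact Riemann surface $X$ and a meromorphic function $f$ on $X$, its \emph{Belyi function}. This function is unbranched outside $\{0,1,\infty\}$, and $B_G$ is the preimage of the real circle. The vertices, edges and faces lie over $0$, $1$ and $\infty$, and the local degrees there are the vertex degrees, $2$, and the face sizes. Every function with this kind of branching belongs to a map. We call $f$ \emph{proper} if $G$ is proper. Orientation-preserving isomorphisms of maps correspond to conformal isomorphisms respecting the Belyi functions. The dual of $G$ has Belyi function $Df$, where $D(x)=1/x$.

For a conformal automorphism $\gamma$ of $X$ put $f^\gamma=f\gamma$, and for an anticonformal one put $f^\gamma=\overline{f\gamma}$. The symmetries of $G$ are the $\gamma$ with $f^\gamma=f$, and the self-dualities are those with $f^\gamma=Df$.

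In the same way the triangulation of an operation $O$ is the preimage of the real circle under a rational function. We normalise it by placing $v_0,v_1,v_2$ at $0,1,\infty$, and denote it by $O$ as well. The operations are then exactly the rational functions with the following properties:
\begin{itemize}
\item all critical values and the values at $0,1,\infty$ lie in $\{0,1,\infty\}$;
\item $O(0),O(\infty)\neq1$;
\item a point $y$ with $O(y)=1$ has local degree $1$ if $y=1$, and $2$ otherwise.
\end{itemize}
The degree of $O$ is its inflation factor, and the operations of degree $1$ are the identity and $D$. The mirror image $\bar O$ has the conjugate coefficients, and lsp-operations satisfy $\bar O=O$.

\begin{lemma}\label{lem:dict}
Let $f$ be the Belyi function of $G$.
\begin{enumerate}[(i)]
\item For an operation $O$, the Belyi function of $O(G)$ is $Of$.
\item If $f$ is proper, $R$ is a rational function and $Rf$ is the Belyi function of a map, then $R$ is an operation. Whether $Rf$ is proper does not depend on the proper function $f$.
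\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $f$ maps each open double chamber homeomorphically onto the complement of the arc $[-\infty,1]$. Let $\psi$ be an orientation-preserving homeomorphism that fixes $0,1,\infty$ and carries this arc to the cutting path. Then $B_{O(G)}$ is the preimage of the triangulation of $O$ under $\psi f$. As $\psi$ is isotopic to the identity relative to the three points, and the isotopy lifts to $X$, we may replace $\psi f$ by $f$.

(ii) The local degree of $f$ is $2$ over $1$, at least $3$ over $0$ and $\infty$, and $1$ elsewhere. Local degrees multiply under composition, which gives the three properties above. Furthermore $Rf$ is proper if and only if, over $0$ and $\infty$, the function $R$ has local degree at least $2$ at the point $1$ and at least $3$ at all points other than $0,1,\infty$.
\end{proof}

Operations that preserve properness will also be called \emph{proper}. By (i), the maps $G$ and $O(G)$ lie on the same Riemann surface, and a symmetry $\gamma$ of $O(G)$ is \emph{new} exactly if $f^\gamma\ne f$. Note that $(Of)^\gamma$ equals $Of^\gamma$ for conformal $\gamma$ and $\bar Of^\gamma$ for anticonformal $\gamma$.

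\subsection*{The special operations}

Let $\Lambda$ be $\ZZ[e^{2\pi i/3}]$ or $\ZZ[i]$, and accordingly let $\rho=\sqrt{-3}$ or $\rho=1+i$. Let $\theta$ be the quotient function of $\C$ by the group $\Lambda\rtimes\Lambda^\times$, normalised by $\theta(0)=\infty$, $\theta(1/\rho)=0$ and $\theta(1/2)=1$. For $0\neq\alpha\in\Lambda$ the \emph{Goldberg-Coxeter operation} $L_\alpha$ is the Latt\`es map defined by $L_\alpha(\theta(z))=\theta(\alpha z)$; see \cite{DD,Mil}. Ambo is $A=L_{1+i}$, that is $A(x)=-(x-1)^2/4x$, and zip is $Z=L_{\sqrt{-3}}$. The following facts are immediate from the definition.
\begin{enumerate}[(L1)]
\item We have $\deg L_\alpha=|\alpha|^2$, $L_\alpha L_\beta=L_{\alpha\beta}$ and $\overline{L_\alpha}=L_{\bar\alpha}$. Moreover $L_\alpha=L_\beta$ only if $\alpha/\beta$ is a unit.
\item $L_\alpha$ fixes $\infty$ with local degree $1$. The same holds for $0$ if $\rho\nmid\alpha$, and for $1$ if $\alpha$ is coprime to $2$.
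\item $\theta^{-1}\{0,\infty\}=\rho^{-1}\Lambda$ and $L_\rho^{-1}(\infty)=\{0,\infty\}$.
\item For Gaussian $\alpha$ we have $L_\alpha D=L_\alpha$ if $\rho\mid\alpha$, and $L_\alpha D=DL_\alpha$ otherwise.
\end{enumerate}
The $L_\alpha$ turn large hexagonal or square tori into tori of the same kind. By Theorem~\ref{thm:BV} they therefore preserve polyhedrality.

We need three further operations. Their local degrees are listed below, with the point $1$ in bold and the points $0,\infty$ underlined.
\[
\begin{array}{l|c|c|c|c|c}
 &\text{degree}&\text{over }1&\text{over }0&\text{over }\infty&\text{type}\\\hline
\text{gyro, }\Gy&5&2,2,\mathbf{1}&3,\underline1,\underline1&5&(2,3,5)\\
\text{hepta, }\Hp&9&2,2,2,2,\mathbf{1}&3,3,3&7,\underline1,\underline1&(2,3,7)\\
ZA&6&2,2,2&3,3&\mathbf{4},\underline1,\underline1&(2,3,8)
\end{array}
\]
These data determine the functions up to interchanging $0$ and $\infty$, because the preimage of $[0,1]$ is forced. For gyro it is a vertex carrying two pendant edges and a half-edge. For hepta it is a path on three vertices with a loop at each end and a half-edge in the middle. For $ZA$ it is an edge with a loop at each end. The reflection of the second figure interchanges its loops, so $\overline{\Hp}=\Hp D$. The function $\Hp$ is classical (see e.g.\ \cite{Hos}); only the name is ours.

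We call these three operations and the nontrivial $L_\alpha$ \emph{special}. They are all proper.

\begin{definition}
The points $0$ and $\infty$ are \emph{free}, the point $1$ is the \emph{half} point, and all other points are \emph{plain}. Half and plain points are \emph{rigid}. Let $E$ be a rational function that is unbranched outside three points $t_1,t_2,t_3$ and maps $0,1,\infty$ into $\{t_1,t_2,t_3\}$. It is \emph{uniform of type} $(\nu_1,\nu_2,\nu_3)$, with all $\nu_j\geq2$, if its local degree at each point over $t_j$ is $\nu_j$ for a plain point, $\nu_j/2$ for the half point, and $\nu_j/p$ with an integer $p\ge3$ for a free point.
\end{definition}

The $L_\alpha$ are uniform of type $(2,3,6)$ or $(2,4,4)$. In addition, $A$ has type $(2,4,p)$ and $Z$ has type $(2,3,2p)$ for every $p\ge3$.

\begin{lemma}\label{lem:list}
A uniform function of degree at least $2$ equals $\mu E D^\eps$, where $\mu$ is a M\"obius transformation and $E$ is a special operation of the same type.
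\end{lemma}

\begin{proof}
The function is a covering of orbifolds. It corresponds to a proper inclusion of a triangle group $(p,2,q)$ with $p,q\geq3$ in the triangle group $(\nu_1,\nu_2,\nu_3)$.

If the groups are finite, the inclusion is $A_4<S_4$ or $A_4<A_5$. If they are hyperbolic, we use Singerman's list of all inclusions between Fuchsian triangle groups \cite{Sin}. Its entries in which the subgroup has a period $2$ are
\[(p,2,p)<(2,4,p),\quad (p,2,2p)<(2,3,2p),\quad (8,2,8)<(2,3,8),\quad (7,2,7)<(2,3,7),\]
of index $2$, $3$, $6$ and $9$. In these six cases the periods force the local degrees of $A$, $\Gy$, $A$, $Z$, $ZA$ and $\Hp$ respectively, and the local degrees determine the function up to $\mu$ and $D^\eps$.

If the groups are Euclidean, then after composing with $D$ if necessary the subgroup is $\Lambda\rtimes\Lambda^\times$ with quotient function $\theta$. The larger group has the same point group, since no plane crystallographic group has a larger group of rotations containing it. Its translations form a fractional ideal containing $\Lambda$, which is of the form $\alpha^{-1}\Lambda$. So the function is $\mu L_\alpha$.
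\end{proof}

\section{The uniformity of coincidences}\label{sec:coin}

A \emph{coincidence} is an equation $Of=O'f'$, where $O,O'$ are operations and $f,f'$ are proper Belyi functions on the same surface $X$. Every isomorphism $O(G)\cong O'(G')$ with $G,G'$ proper gives one. By L\"uroth's theorem $\C(f)\cap\C(f')=\C(F)$ for some $F$, so there are rational functions $E,E',R$ with
\[F=Ef=E'f',\qquad O=RE,\qquad O'=RE'.\]
We may replace $F$ by any M\"obius transform of it. We may also \emph{dualise} $f$, which means replacing $O,E,f$ by $OD,ED,Df$, and likewise $f'$. Let $d=\deg E$ and $d'=\deg E'$, where $d\le d'$. Up to Theorem~\ref{thm:coin} we assume $d\ge2$.

Let $Y$ and $Y'$ be the target spheres of $f$ and $f'$. Fix a point $t_*$ that is not a branch point of $F$, and call the elements of $F^{-1}(t_*)$ \emph{sheets}. Put $W=E^{-1}(t_*)\subset Y$ and $W'=E'^{-1}(t_*)\subset Y'$. Each sheet $x$ joins $f(x)\in W$ to $f'(x)\in W'$. Let $\Gamma$ be the simple bipartite graph defined in this way.

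The monodromy group of $F$ acts on $\Gamma$ and is transitive on its edges. The components of $\Gamma$ are the sheets of an intermediate covering whose function field lies in $\C(f)\cap\C(f')$, so $\Gamma$ is connected. Let $n$ and $n'$ be the degrees of the vertices in $W$ and $W'$. From $dn=d'n'$ and $d\ge2$ we get $n\ge n'\ge2$, and by Theorem~\ref{thm:WM} the graph $\Gamma$ is $n'$-connected. The edges of $\Gamma$ are the sheets of another intermediate covering $C$, so
\[f=ph,\qquad f'=p'h,\qquad h\colon X\to C,\qquad \deg p=n,\qquad \deg p'=n'.\]

Let $t$ be a branch point of $F$ and $\sigma$ the local monodromy around $t$. The orbits of $\sigma$ on $W$, on $W'$ and on the sheets correspond to the points over $t$ of $Y$, $Y'$ and $X$. Their lengths are the local degrees of $E$, $E'$ and $F$. We call the length of an orbit the \emph{weight} $w$ of its elements and of the corresponding point. A vertex is called free, half, plain or rigid (over $t$) if its point is. The \emph{level} of a rigid vertex $u$ is $\lambda(u)=w(u)$ if $u$ is plain, and $\lambda(u)=2w(u)$ if $u$ is half. Since $f$ and $f'$ are proper, the following holds.
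\begin{enumerate}[(R1)]
\item Every sheet at a rigid vertex $u$ has weight $\lambda(u)$. Every sheet at a free vertex $v$ has weight $e\,w(v)$ for some integer $e\ge3$. So adjacent rigid vertices have the same level. If $v$ is adjacent to $u$, then $\lambda(u)/w(v)$ is an integer of size at least $3$, and if $u$ is plain, then $v$ has at least that many neighbours.
\item If there are no free vertices over $t$, all sheets have the same weight. If there are free vertices, all sheets have weight at least $3$, since a smaller level would spread over all of $\Gamma$. In that case every vertex fixed by $\sigma$ is free.
\item If $E'=E$, then $W'$ is a copy of $W$ and no vertex is adjacent to its own copy. Otherwise edge-transitivity would make $\Gamma$ a perfect matching.
\end{enumerate}

\begin{lemma}\label{lem:three}
$F$ has exactly three branch points, and sheets of weight $2$ occur over at most one of them.
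\end{lemma}

\begin{proof}
Put $\mu_t=|F^{-1}(t)|/\deg F$. By (R2), every branch point has $\mu_t\le1/2$, and $\mu_t\le1/3$ unless all its sheets have weight $2$. The Riemann--Hurwitz formula and Euler's formula give
\[\deg F\,\Big(2-\sum_t(1-\mu_t)\Big)=\chi(X)>-\frac{\deg f}{2}=-\frac{\deg F}{2d},\]
so $\sum_t(1-\mu_t)<2+\frac1{2d}$.

Suppose there are at least four branch points. One of them lies under a free point, so the sum is at least $13/6$, and hence $d=2$. The points $0,1,\infty$ of $Y$ then lie over at least two branch points. Over none of these do the sheets have weight $2$: for the half point this would make $d$ odd. So the sum is at least $7/3>2+\frac14$, a contradiction. With at most two branch points $F$ would have at most two critical points, while $f$ has at least three.

If the sheets have weight $2$ over two branch points and $t$ is the third, then $\chi(X)=|F^{-1}(t)|$. So $X$ is a sphere with two points over $t$. But $F^{-1}(t)$ contains all vertices and faces of $f$, and by Euler's formula there are more than two of these.
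\end{proof}

We record another consequence of the Riemann--Hurwitz formula. If all sheets over the $j$-th branch point have weight at least $\nu_j$, then
\begin{equation}\label{eq:RH}
\chi(X)\le\deg F\,\Big(\frac1{\nu_1}+\frac1{\nu_2}+\frac1{\nu_3}-1\Big),
\end{equation}
with equality if these weights are exactly $\nu_j$.

\begin{lemma}\label{lem:deficit}
Suppose that all rigid points of $Y$ over the branch point $t$ have level at least $6$. Then, with at most one exception, the rigid points of $Y$ over $t$ have level $6$ and the free ones have weight $1$. An exception is a free point of weight $2$, a plain point of level $7$, or the half point with level $8$. If there is an exception, both free points lie over $t$. The same statement holds for $Y'$.
\end{lemma}

\begin{proof}
Name the branch points $t_1,t_2,t_3=t$ so that the sheets over $t_2$ have weight at least $3$. Put $(r_1,r_2,r_3)=(2,3,6)$ and $c(y)=1-w(y)/r_j$ for $y\in Y$ over $t_j$. There are $d+2$ such points, so $\sum c(y)=2$.

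A rigid point over $t_j$ has level at least $r_j$. Hence $c\le0$ at plain points and $c\le1/2$ at the half point, while $c\le5/6$ at the two free points. These bounds add up to $13/6$, so the amounts by which they are missed add up to $1/6$. Over $t$ this amount is $(w-1)/6$ for a free point, $(\lambda-6)/6$ for a plain point and $(\lambda-6)/12$ for the half point, whose level is even. For a free point not over $t$ it is at least $1/6$. The claim follows.
\end{proof}

The next lemma is the key step. Different levels can only be separated by free vertices, and there are too few of these to disconnect $\Gamma$.

\begin{lemma}\label{lem:cut}
Let $t$ be a branch point with free vertices. Suppose that the vertices not fixed by $\sigma$ can be split into two nonempty $\sigma$-invariant sets $P,Q$ with no edge between them. Then both free points of $Y$ lie over $t$ with weight $1$, and all rigid vertices in $W$ have the same level.
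\end{lemma}

\begin{proof}
By (R2), at most two vertices on each side are fixed. Partition the vertices into $P'\supseteq P$, $Q'\supseteq Q$ and a set $N$ of fixed vertices, so that there is no edge between $P'$ and $Q'$ and $|N\cap W'|$ is as small as possible. Then $P'$ and $Q'$ are $\sigma$-invariant, and $|N|\ge n'$.

\medskip\noindent\textbf{Claim:} $N\subseteq W$.

\smallskip\noindent\emph{Proof of the Claim:} Let $b\in N\cap W'$. If $b$ has no neighbour in $P'$, we can move $b$ to $Q'$. If it has exactly one, that neighbour is fixed, and we can move it to $N$ and move $b$ to $Q'$. Both contradict the choice of the partition. So $b$ has at least two neighbours in $P'$, and likewise in $Q'$.

It follows that $4\le n'\le|N|\le4$. Thus $N$ contains all free vertices, and the neighbours of $b$ include an orbit of two rigid vertices in $P'$ and another one in $Q'$. A plain vertex of weight $2$ would have level $2$, so both orbits belong to the half point of $Y$. This is impossible. \hfill$\square$

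\medskip
Hence $n'=2$, and $N$ consists of the two free vertices of $W$, both fixed. Let $\Gamma_W$ be the simple graph on $W$ in which two vertices are adjacent if they have a common neighbour in $\Gamma$. It is connected, regular and edge-transitive. Rigid vertices that are adjacent in $\Gamma_W$ have the same level. This is clear if their common neighbour is rigid. If it is free, it has only two neighbours, so by (R1) both are half vertices.

If $\Gamma_W$ has degree at least $3$, then $\Gamma_W-N$ is connected by Theorem~\ref{thm:WM}, and we are done. Otherwise $\Gamma_W$ is an edge or a cycle. As $\sigma$ fixes a vertex, $\sigma^2$ is then trivial on $W$, so all rigid vertices in $W$ are half vertices.
\end{proof}

\begin{lemma}\label{lem:uniform}
$E$ is uniform.
\end{lemma}

\begin{proof}
For each branch point $t$ we need a number $\nu$ that is the level of all rigid vertices in $W$ and such that $\nu/w(v)$ is an integer of size at least $3$ for all free $v\in W$. If $\Gamma$ has no free vertices, we use (R2). If $W$ has no rigid vertices, any large common multiple of the weights will do. In the remaining case let $\ell\ge3$ be the smallest level in $\Gamma$.

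Suppose that $\ell\le5$. Let $P$ be the set of vertices of level $\ell$ and $Q$ the set of the other non-fixed vertices. By (R1) the free neighbours of $P$ are fixed, so no edge joins $P$ to $Q$. If $Q$ is empty we take $\nu=\ell$, and otherwise Lemma~\ref{lem:cut} applies.

Suppose that $\ell\ge6$. By Lemma~\ref{lem:deficit} we are done, unless $W$ contains both a vertex of level $6$ and a vertex $u$ of level $7$ or $8$. In that case the free vertices of $W$ are fixed and $w(u)\in\{7,4\}$. If the free vertices of $W'$ are also fixed, then Lemma~\ref{lem:cut}, with $P$ the set of vertices of level $6$, gives a contradiction.

So by Lemma~\ref{lem:deficit} the set $W'$ consists of one fixed free vertex, a free orbit of length $2$, and vertices of level $6$. All neighbours of $u$ are free, so $n'\le n\le3$. The fixed vertex is not adjacent to $u$, as it would then have at least $w(u)\geq4$ neighbours. Hence $n=n'=2$ and $\Gamma$ is a cycle. As $\sigma$ fixes a vertex, $\sigma^2$ is trivial, which contradicts $w(u)\ge4$.
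\end{proof}

By Lemma~\ref{lem:list} we can now choose $F$ so that $E$ or $ED$ is special. For $d\ge4$ every branch point $t$ has rigid vertices in $W$, and we write $\nu_t$ for their level.

\begin{lemma}\label{lem:second}
If $d\ge4$, then $E'$ is uniform with the same numbers $\nu_t$.
\end{lemma}

\begin{proof}
After dualising, $E$ is special. By (R1) it suffices to show that over each branch point every vertex of $W'$ has a rigid neighbour. Suppose that $b\in W'$ has only free neighbours over $t$. Then $W$ has at least two free vertices over $t$. By (L2) this excludes $E=L_\alpha$ with $\rho\nmid\alpha$.

For the other $L_\alpha$ and for $ZA$ we have $E=E_1L_\rho$ with $E_1$ unramified at $\infty$. By (L3) the free vertices of $W$ form one fibre of $L_\rho$, which is a block for the monodromy group. By transitivity every vertex of $W'$ has all its neighbours in one such block. As $\Gamma$ is connected, we get $d\le3$, a contradiction.

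So $E$ is $\Gy$ or $\Hp$, $n'=2$, and $b$ is adjacent to the two fixed free vertices of $W$. The other vertices of $W$ form one $\sigma$-orbit. The graph $\Gamma_W$ is connected, regular and contains an edge between the two fixed vertices, so it is complete. Each pair in $W$ has the same number $j$ of common neighbours. Thus $d'=10j$ for gyro and $d'=36j$ for hepta.

Over any branch point, a vertex of $W'$ with a rigid neighbour must be plain. If it were free, a plain neighbour would give it three neighbours, and a half neighbour would have level $2$. If it were half, its level would be the only even number $\nu_s$, namely $2$, and $d'$ would be odd.

Let $k$ be the number of $\sigma$-orbits formed by the $j$ common neighbours of the two free vertices. These orbits include the three points $0,1,\infty$ of $Y'$, so $3\le k\le j$. Counting the $d'+2$ points of $Y'$ over the branch points gives
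\[10j+2=5j+2j+3j+k\qquad\text{or}\qquad 36j+2=18j+12j+5j+k.\]
So $k=2$ or $k=j+2$, and both are impossible.
\end{proof}

We summarise the results, now allowing $d=1$ again.

\begin{theorem}\label{thm:coin}
In every coincidence, in any genus, $F$ can be chosen so that it is proper, $R$ is an operation, $E$ and $E'$ are proper operations, and $E$ is the identity or $E$ or $ED$ is special. If $d\ge4$, then $E'$ is uniform with the same numbers $\nu_t$ as $E$.
\end{theorem}

\begin{proof}
If $d=1$, take $F=f$. Otherwise use Lemmas~\ref{lem:list}, \ref{lem:uniform} and \ref{lem:second}. Then $F=Ef$ is proper, and Lemma~\ref{lem:dict} applies to $E'$ and $R$.
\end{proof}

\begin{lemma}\label{lem:sporadic}
If $E$ is $\Gy$, $\Hp$ or $ZA$, then $E'\in\{E,ED\}$. For $\Hp$ and $ZA$ the genus of $X$ is at least $2$. If $E=E'=\Gy$, then $f$ and $f'$ belong to isomorphic pyramids, and unless these are tetrahedra the apex of each is the centre of the base of the other.

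Conversely, for the Belyi function $f$ of any pyramid there is a conformal $\gamma$ with $f^\gamma\neq f$ and $\Gy f^\gamma=\Gy f$.
\end{lemma}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:second} and \ref{lem:list} and from $d'\geq d$. By dualising we may assume that $E'=E$.

Let $E=ZA$. As $ED=E$, we can apply (R3) both before and after dualising $f'$. This shows that no two free vertices are adjacent. So every sheet has a rigid end and has weight $\nu_t$, and \eqref{eq:RH} gives $\chi(X)<0$.

Let $E$ be $\Gy$ or $\Hp$. By (R3) and $n\ge2$, a free vertex is adjacent to the plain orbit of length $d-2$, so $n\in\{d-2,d-1\}$. The neighbours of the half vertex lie in orbits of length $2$, so $n$ is even and $n=d-1$. Hence $p$ has local degrees $d-2$ and $1$ over each of $0$ and $\infty$, and local degree $2$ at all points over $1$. So $\chi(C)=4-n/2$. Since $f$ is proper, $h$ is branched over the two points of $C$ where $(p,p')$ takes the values $(0,\infty)$ and $(\infty,0)$. It is branched nowhere else, because at all other points $p$ or $p'$ has a plain value.

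For hepta $C$ is a torus, so $X$ has genus at least $2$. For gyro $C$ is a sphere and $h$ is a cyclic covering of degree at least $3$. The map of $p$ is a loop with a pendant edge, and $h$ is branched at its vertex of degree $1$ and its face of size $1$. Such a covering is a pyramid. The same holds for $p'$, with the roles of the two branch points exchanged.

For the converse, the monodromy group of $\Gy$ contains a $5$-cycle and a $3$-cycle, so it is $2$-transitive. The pairs $y\ne y'$ with $\Gy(y)=\Gy(y')$ therefore define an irreducible curve $C$ as above. Exchanging $y$ and $y'$ interchanges the two branch points, so this involution lifts to each of the cyclic coverings. A lift is the required $\gamma$.
\end{proof}

\section{Coincidences in the plane}

On the sphere all coincidences can be listed.

\begin{theorem}\label{thm:sphere}
Let $X$ be a sphere. After dualising $f$ and $f'$ where necessary, $F$ can be chosen so that one of the following holds, where $h$ is a proper Belyi function on $X$.
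\begin{enumerate}[(1)]
\item $E$ is the identity and $f=E'f'$.
\item $E=L_\alpha$ and $E'=L_{\alpha'}$ for coprime non-units $\alpha,\alpha'\in\Lambda$, and $f=L_{\alpha'}h$, $f'=L_\alpha h$.
\item $E=A$, $d'$ is odd, and $f=Sh$, $f'=Ah$ for an operation $S$ with $SD=DS$ and $AS=E'A$.
\item $E=E'=\Gy$, and $f,f'$ belong to isomorphic pyramids.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:coin} and Lemma~\ref{lem:sporadic}, only nontrivial Goldberg-Coxeter operations $E$ remain.

Let $E=A$. Then $\Gamma=K_{2,d'}$, and $p'$ is a double covering, branched at the points of odd weight over $0$ and $1$. All sheets over $1$ have weight $2$ and all sheets over $0$ have weight $4$. So a branch point of $p'$ is the half point lying over $1$ or a free point lying over $0$. If both free points lay over $0$, all degrees and face sizes of $f'$ would be $4$, and $X$ would be a torus. As $p'$ has at least two branch points, after dualising these are $1$ and $0$, and $d'$ is odd.

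Choose a coordinate on the sphere $C$ so that $p'=A$. From $f'=Ah$ we read off that $h$ is unramified over $-1$, has local degree $2$ over $1$, and is proper. Then $S=p$ is an operation by Lemma~\ref{lem:dict}, and $AS=E'A$. The deck transformation $D$ of $p'$ interchanges the two neighbours of each vertex of $W'$, so $SD=DS$. This is case (3).

\medskip\noindent\textbf{Claim:} If $E=Z$, then $E'$ is uniform with the same numbers $\nu_1=2$, $\nu_0=3$, $\nu_\infty=6$.

\smallskip\noindent\emph{Proof of the Claim:} The sheets over $1$ and $0$ have weights $2$ and $3$, so by \eqref{eq:RH} some sheet over $\infty$ has weight at most $5$. Over $\infty$, the set $W$ consists of a fixed free vertex and a free orbit of length $2$. The sheet ends in the fixed vertex and in some $b\in W'$. Since $n'\ge2$, the vertex $b$ also has a neighbour of weight $2$. By (R1) it cannot be rigid, so it is free and fixed. Thus $b$ is adjacent to all of $W$, and $\Gamma=K_{3,d'}$.

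Now all rigid vertices of $W'$ over $\infty$ have even level at least $6$. By Lemma~\ref{lem:deficit} the claim holds, unless the half point has level $8$ and both free points lie over $\infty$ with weight $1$. But then the threefold covering $p'$ is branched only at these two points, with a transposition at each. Such a covering is not connected. \hfill$\square$

\medskip
So for $d\ge3$ both $E$ and $E'$ are uniform with the same Euclidean type. By \eqref{eq:RH} some sheet has weight less than $\nu_t$. Both its ends are then free and fixed, and $\nu_t=|\Lambda^\times|$. Let $x$ be the corresponding point of $X$. After dualising we have $f(x)=f'(x)=\infty$. By Lemma~\ref{lem:list} and (L4), and after replacing $F$ by $DF$ if necessary, we have $E=L_\alpha$ and $E'=L_{\alpha'}$.

Write $\alpha=\kappa\beta$ and $\alpha'=\kappa\beta'$ with $\beta,\beta'$ coprime. By (L2) the curve $L_\alpha(y)=L_{\alpha'}(y')$ is smooth at $(\infty,\infty)$, so only one of its components passes through this point. This component is the image of $(f,f')$ and also of $(L_{\beta'},L_\beta)$. Hence $L_\beta f=L_{\beta'}f'$ lies in $\C(F)$, and $\kappa$ is a unit.

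The parametrisation $(L_{\alpha'},L_\alpha)$ is birational. Indeed, suppose that it has the same value at $\theta(z')$ as at a generic point $\theta(z)$. Then $z'\in uz+\alpha^{-1}\Lambda$ and $z'\in u'z+\alpha'^{-1}\Lambda$ with units $u,u'$. Genericity forces $u=u'$, so $z'-uz\in\alpha^{-1}\Lambda\cap\alpha'^{-1}\Lambda=\Lambda$. Therefore $f=L_{\alpha'}h$ and $f'=L_\alpha h$.

It remains to show that $h$ is proper. If $h$ is branched over a plain point $y=\theta(z)$, then $L_\alpha(y)$ and $L_{\alpha'}(y)$ lie in $\{0,1,\infty\}$. Neither value is $1$, as the local degree of that operation at $y$ would already be $2$. By (L3) we get $\rho\alpha z,\rho\alpha'z\in\Lambda$. Then $\rho z\in\Lambda$, so $y$ is not plain, a contradiction. Finally, by (L2) each of $0,1,\infty$ is fixed with local degree $1$ by $L_\alpha$ or by $L_{\alpha'}$. So over each of these points $h$ has the same local degrees as $f'$ or $f$.
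\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Existence follows by induction on the number of edges. For uniqueness apply Theorem~\ref{thm:sphere} to $O(H)\cong O'(H')$; dualising does not affect the statement. Cases (2) and (3) contradict irreducibility. In case (1) irreducibility forces $E'$ to be the identity or $D$. In case (4) we have $O=O'$ and $H\cong H'$.
\end{proof}

For symmetries we need the case $d=d'$. Coprime elements of $\Lambda$ with the same absolute value are conjugate up to a unit, and case (3) has $d\neq d'$. Undoing the dualisations gives the following.

\begin{corollary}\label{cor:equal}
If $X$ is a sphere and $\deg f=\deg f'$, then one of the following holds.
\begin{enumerate}[(I)]
\item $f'=D^\eps f$ and $O'=OD^\eps$.
\item $E=L_\alpha D^\eps$, $E'=L_{\bar\alpha}D^{\eps'}$, $f=D^\eps L_{\bar\alpha}h$ and $f'=D^{\eps'}L_\alpha h$, where $h$ is proper and $\alpha$ is a non-unit coprime to $\bar\alpha$.
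\item $E=\Gy D^\eps$, $E'=\Gy D^{\eps'}$, and $f,f'$ belong to pyramids.
\end{enumerate}
\end{corollary}

In case (II) the number $\alpha$ is coprime to $\rho$ and to $2$, so $d$ is odd. We have $d\ge5$, and $d\ge7$ for Eisenstein integers. Moreover
\begin{equation}\label{eq:distinct}
L_{\bar\alpha}D^{\eps'}\neq D^\eta L_\alpha D^\eps\qquad\text{for all }\eps,\eps',\eta.
\end{equation}
To see this, assume equality. For Eisenstein integers the points of local degree $6$ lie over $\infty$, so $\eta=0$. The only unramified point over $\infty$ is $\infty$, so $\eps=\eps'$. For Gaussian integers the factors $D$ cancel by (L4) and (L2). In both cases $L_{\bar\alpha}=L_\alpha$, contrary to (L1).

\section{The effect of lopsp-operations on symmetry}

Let $h_0$ be the Belyi function of the dodecahedron. For every operation $U$ the map of $Uh_0$ has $A_5$ among its groups of rotations, so it is not a pyramid.

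\begin{lemma}\label{lem:cancel}
If $R$ is an operation and $U,U'$ are proper operations with $RU=RU'$, then $U'\in\{U,DU\}$.
\end{lemma}

\begin{proof}
We use induction on $\deg R$ and apply Corollary~\ref{cor:equal} to $R(Uh_0)=R(U'h_0)$. Case (I) is the claim, and case (III) does not occur. In case (II) we have $R=R_1E=R_1E'$ with $\deg R_1<\deg R$. By induction $E'\in\{E,DE\}$, contrary to \eqref{eq:distinct}.
\end{proof}

\begin{lemma}\label{lem:same}
Let $Of=Of'$ for different proper Belyi functions $f,f'$ on $X$.
\begin{enumerate}[(i)]
\item If $X$ has genus $0$, then either $O$ starts with ambo and $f'=Df$, or $E=E'=\Gy D^\eps$ and $f$ belongs to a pyramid.
\item If $X$ has genus $1$, then $O$ starts with a nontrivial Goldberg-Coxeter operation.
\item If $X$ has larger genus, then $O$ starts with ambo, zip or hepta.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d=d'$. If $d=1$, then $f'=Df$ and $OD=O$. So $O$ is a rational function of $A$, and it starts with ambo by Lemma~\ref{lem:dict}.

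Let $d\ge2$. Lemma~\ref{lem:cancel} gives $E'\in\{E,DE\}$. For $d\ge4$ the numbers $\nu_t$ of $E$ and $E'$ agree, so $E'=E$ unless the type is $(2,4,4)$. In genus $0$ the claim now follows from Corollary~\ref{cor:equal} and \eqref{eq:distinct}.

In positive genus, Lemma~\ref{lem:sporadic} settles the cases $\Gy$, $\Hp$ and $ZA$. If $E=L_\alpha D^\eps$ with $\rho\mid\alpha$, then $O$ starts with ambo or zip. If $\rho\nmid\alpha$, then $d\geq4$, and by (L4) we can dualise $f'$ so that $E'=E$. Over each branch point there is at most one free vertex on each side, and by (R3) these two are not adjacent. So every sheet has weight $\nu_t$, and $X$ is a torus by \eqref{eq:RH}.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $f$ be the Belyi function of $G$, let $\gamma$ be a new symmetry of $O(G)$, and put $f'=f^\gamma\ne f$. If $\gamma$ is conformal, then $Of=Of'$, and Lemma~\ref{lem:same} gives (a) or (b). Conversely, in case (a) the self-duality is a new symmetry because $AD=A$. In case (b) Lemma~\ref{lem:sporadic} provides one.

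If $\gamma$ is anticonformal, then $Of=\bar Of'$, and we apply Corollary~\ref{cor:equal}. Case (I) gives (c), and case (III) gives (b).

Consider case (II). If $\alpha$ is an Eisenstein integer, then for the maps of $L_\alpha h$ and $L_{\bar\alpha}h$ the number of vertices minus the number of faces is
\[|h^{-1}(0)|-|h^{-1}(\infty)|+\frac{d-1}{6}\deg h>0.\]
As $f'$ belongs to the mirror image of $G$, it follows that $\eps=\eps'$. So with $\eta=\eps+\eps'\bmod 2$, we can only have $\eta=1$ for Gaussian $\alpha$, and then $D$ commutes with $L_\alpha$ and $L_{\bar\alpha}$. From $\bar RL_{\bar\alpha}D^\eps=\bar O=RL_{\bar\alpha}D^{\eps'}$ we get $\bar R=RD^\eta$. From $f'=f^\gamma=D^\eps L_\alpha h^\gamma$ we get $L_\alpha h^\gamma=L_\alpha D^\eta h$. The operation $L_\alpha$ has odd degree and no local degree divisible by $5$, so it starts with neither ambo nor gyro. By Lemma~\ref{lem:same} we have $h^\gamma=D^\eta h$, which is (d).

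Conversely, in case (c) the self-duality $\gamma$ satisfies $(Of)^\gamma=\bar ODf=Of$, and it is new. In case (d) let $\gamma$ be anticonformal with $h^\gamma=D^\eta h$, where $\bar R=RD^\eta$. Then $Of=RL_{\alpha\bar\alpha}h$ satisfies $(Of)^\gamma=Of$ by (L4). By \eqref{eq:distinct} we have $f^\gamma=D^\eps L_\alpha D^\eta h\ne f$.

Finally we compare the rotation groups. If $G$ is not a pyramid, every new rotation satisfies $f^\gamma=Df$. If $G$ is a pyramid other than the tetrahedron, every new rotation interchanges the apex and the centre of the base, by Lemmas~\ref{lem:same} and \ref{lem:sporadic}. In both cases the product of two new rotations is not new, so the index is at most $2$. For the tetrahedron, a finite M\"obius group containing $A_4$ is $A_4$, $S_4$ or $A_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The conditions in (i) and (ii) are necessary by Lemma~\ref{lem:same}. For sufficiency let $O=RED^\eps$. In case (i) we regard $E$ as uniform of Euclidean type. In case (ii) we regard $A$, $Z$ and $\Hp$ as uniform of type $(2,4,5)$, $(2,3,8)$ and $(2,3,7)$.

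Let $\Delta<\Delta'$ be the corresponding triangle groups, acting on the Euclidean or hyperbolic plane. Only finitely many conjugacy classes of $\Delta'$ move some point by less than a given distance, and $\Delta'$ is residually finite. So $\Delta$ contains a normal subgroup $N$ of $\Delta'$ of finite index whose nontrivial elements move all points as far as we wish. The quotient by $N$ of the regular tiling with rotation group $\Delta$ is then a polyhedral map. It has genus $1$ in case (i) and genus at least $2$ in case (ii). If $f$ is its Belyi function, each element of $\Delta'\setminus\Delta$ induces a conformal $\gamma$ with $Ef^\gamma=Ef$ and $f^\gamma\ne f$. So $O$ creates a new rotation of the polyhedral map of $D^\eps f$.

The conditions in the last statement are sufficient by (i), (ii) and Theorem~\ref{thm:plane}. Conversely, a new symmetry gives a coincidence with $O'\in\{O,\bar O\}$, $f'\ne f$ and $d=d'$. If $d\ge2$, then by Theorem~\ref{thm:coin} the operation $O$ starts with a special operation, and hence with one of those listed. If $d=1$, then $O'=OD$, so $O$ starts with ambo or $\bar O=OD$.
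\end{proof}

For lsp-operations this decides each positive genus separately, which extends the classification of \cite{BBV} to all inflation factors.

\begin{corollary}
An lsp-operation can increase the symmetry of a polyhedral map of genus $1$ if and only if it starts with a nontrivial Goldberg-Coxeter operation. For each $g\ge2$, it can do so in genus $g$ if and only if it starts with ambo or zip.
\end{corollary}

\begin{proof}
As $\bar O=O$, all symmetries of $G$ are symmetries of $O(G)$, and every new symmetry gives $Of=Of^\gamma$. For necessity, by Lemma~\ref{lem:same} it remains to show that $O$ does not start with hepta.

Suppose that $O=RU$ with $U=\Hp D^\eps$. Then also $O=\bar RUD$, and we apply Corollary~\ref{cor:equal} to $R(Uh_0)=\bar R(UDh_0)$. In case (I) we would have $UD=U$ or $UD=DU$. The first is impossible as $U$ is unramified at the fixed point $1$ of $D$, and the second as $U(0)=U(\infty)=\infty$. In case (II) the map of $Uh_0$ would have a degree or face size $4$ or $6$, but all its degrees and face sizes are odd. Case (III) does not occur.

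Sufficiency in genus $1$ follows from Theorem~\ref{thm:genus}. By \cite{BBV}, ambo and zip increase the symmetry of some polyhedral map in every genus $g\ge2$. If $O=RED^\eps$ with $E\in\{A,Z\}$, then $\bar R=R$, so $R$ preserves the additional symmetries.
\end{proof}

\section{Future work}

Theorem~\ref{thm:genus} does not say in which individual genera hepta creates symmetries. By the proof of Lemma~\ref{lem:sporadic}, this asks for polyhedral coverings of one particular torus, branched over two points, to which an involution lifts. We have also not determined, for a fixed positive genus, which chiral operations create orientation-reversing symmetries. Maps on non-orientable surfaces were not considered.

The seed in Theorem~\ref{thm:seed} is proper but need not be 3-connected. It would be interesting to characterise the seeds that occur, and to have a fast algorithm that finds the seed and the operation of a given polyhedron.

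\end{document}
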